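\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newtheorem*{defin0}{Definition}

\title[The Lorentzian Morse--Littauer theorem]{Signature of Conjugate Points and the\\ Morse--Littauer Theorem in Lorentzian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C22, 53C50, 53D12, 58E10}

\begin{document}

\begin{abstract}
We determine which conjugate points along a Lorentzian geodesic force the exponential map to be non injective nearby. This happens when the Jacobian changes sign along the geodesic, and also whenever the signature of the point is non zero, even if the point is degenerate and gives no contribution to the Maslov index. In all the remaining cases there is a complete metric with the same Jacobi equation whose exponential map is locally injective. We also construct, in every dimension $n\ge3$, a real-analytic globally hyperbolic spacetime that has conjugate points although any two of its points are joined by exactly one geodesic.
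\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\gamma$ be a geodesic issuing from a point $p$ of a semi-Riemannian manifold $(M,g)$, and let $\gamma(t_0)$ be conjugate to $p$, so that $t_0\dot\gamma(0)$ is a critical point of $\exp_p$. A smooth map can be one-to-one near a critical point, as $x\mapsto x^3$ shows. By a classical theorem of Morse and Littauer (\cite{ML}, see also \cite{Savage,Warner}), a Riemannian exponential map never is. Thus a Riemannian conjugate point, which is defined by a linear equation, always reflects an actual failure of uniqueness for geodesics. Piccione, Portaluri and Tausk \cite{PPT} asked how much of this survives for indefinite metrics. To discuss the question we give a name to the exceptions:

\begin{defin0}
The conjugate point $\gamma(t_0)$ is \emph{hidden} if $\exp_p$ is injective on some neighborhood of $t_0\dot\gamma(0)$.
\end{defin0}

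A simple model suggests why such points might exist. Near a conjugate point the exponential map is essentially a family of gradient maps, depending on the time $\tau$ along the geodesic, and the $\tau$-derivative of the Hessian is given by the metric. For the metric $2\,\dd x\,\dd y$, consider $\frac14(x^4-y^4)+\tau xy$. Its gradient is singular at the origin for $\tau=0$, and yet it is injective for every $\tau$. If $xy$ is replaced by a positive form, the Morse index at the origin jumps at $\tau=0$ and other critical points must appear.

The main positive results known come from this index jump. It is proved in \cite{PPT}, by means of the spectral flow, that geodesics from $p$ bifurcate from $\gamma$ wherever the Maslov index changes. In particular, a \emph{nondegenerate} conjugate point with non zero signature is not hidden, and neither is a conjugate point along a causal Lorentzian geodesic. Giamb\`o, Piccione and Portaluri \cite{GPP} extended the criterion to isolated degenerate points, computing the jump of the Maslov index by partial signatures. Szeghy \cite{Szeghy} extended Warner's results to certain parts of the semi-Riemannian conjugate locus; for Finsler and sub-Riemannian metrics see \cite{Lu,BK}. Along spacelike geodesics, however, conjugate points can accumulate (\cite{Helfer,PT}), and the signature of a degenerate point may differ from its contribution to the Maslov index (\cite{MPT}). The closest negative result is due to Marchesi, Portaluri and Waterstraat \cite{MPW}, who gave a Lorentzian conjugate point that is not a bifurcation point. Their argument excludes that nearby geodesics meet $\gamma$ again; it does not address whether they meet each other.

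In this paper we settle the Lorentzian problem, with no hypothesis of nondegeneracy, isolation or analyticity (Theorem~\ref{thm:main}):
\begin{quote}\itshape
The Jacobi equation along a Lorentzian geodesic forces $\exp_p$ to be non injective near a conjugate point if and only if the signature of the point is non zero, or the Jacobian of $\exp_p$ along the geodesic changes sign there.
\end{quote}
Both directions go beyond the results above. The criterion detects points that give no contribution to the Maslov index (Example~\ref{ex:B}). This contrasts with abstract variational bifurcation, for which the spectral flow is a complete invariant (\cite{AF}). On the other hand, the criterion shows that hidden points exist, so that the Morse--Littauer theorem is false for Lorentzian metrics. It fails on an open set of metrics (Proposition~\ref{thm:stable}), and it fails globally: there are real-analytic globally hyperbolic spacetimes with conjugate points in which \emph{any two points are joined by exactly one geodesic} (Theorem~\ref{thm:unique}). These spacetimes are incomplete. We obtain complete examples with the same uniqueness property when both the index and the coindex of the metric are at least $2$, and complete Lorentzian examples in which one map $\exp_p$ is a homeomorphism but not a diffeomorphism.

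Let us describe the argument for the new obstruction. Morse theory reduces it to the case of a double conjugate point whose kernel is a degenerate plane. Assuming injectivity, we construct a nonnegative function that measures how far nearby points are from being degenerate in the same way. Since the geodesic Hamiltonian is quadratic in the momenta, this function satisfies a Gronwall inequality in the null direction of the kernel. The degeneracy then propagates along a whole segment, which the exponential map collapses to a point. For the converse, we prescribe the wave front of $p$ by a conformal change that leaves the Jacobi equation untouched, and we choose a front with a convex--concave generating function. All data are of class $C^\infty$.

\section{Families of injective gradient maps}\label{sec:grad}

This section contains the analytical part of the proofs; its main goal is Proposition~\ref{thm:rankone}. Let $F(\xi,\mu)$ be a smooth function near a point $O\in\R^m\times\R^l$, set $A=F_{\xi\xi}$, and assume that $A(O)=0$. We say that $F$ has \emph{injective gradient at $O$} if $(\xi,\mu)\mapsto(F_\xi,\mu)$ is injective on a neighborhood of $O$. We fix a smooth vector field $X$ near $O$ in $\R^m\times\R^l$, and we set
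\[\Gamma=(XA)(O).\]
The index and the coindex of a symmetric form are denoted by $n_-$ and $n_+$.

\subsection{Constancy of the index}
We use the homotopy invariance of critical groups (\cite[Chapter~8]{MW}) in the following form. Let $(f_\lambda)_{\lambda\in[0,1]}$ be a $C^2$-continuous path of functions on a closed Euclidean ball, each having the center as its only critical point. If the center is nondegenerate for $f_0$ and $f_1$, then the two Morse indices coincide. Critical groups are applied to gradient maps in a similar way in \cite{GT}.

\begin{lem}\label{thm:index}
If $F$ has injective gradient at $O$, then there is an integer $k$ such that $(-1)^k\det A\ge0$ near $O$ and $n_\pm(\Gamma)\le\min\{k,m-k\}$.
\end{lem}
\begin{proof}
For $P=(\xi,\mu)$ in a small ball around $O$, the function
\[\zeta\longmapsto F(\xi+\zeta,\mu)-F_\xi(\xi,\mu)\cdot\zeta\]
has $0$ as its only critical point in a ball of fixed radius, with Hessian $A(P)$. Hence $A$ has the same index $k$ at all the points where it is invertible. These points are dense, since otherwise the constant rank theorem would contradict injectivity. It follows that $(-1)^k\det A\ge0$, $n_-(A)\le k$ and $n_+(A)\le m-k$ everywhere near $O$. Along the $X$-orbit of $O$ we have $A=\tau\Gamma+O(\tau^2)$, and the last assertion follows by taking $\tau$ small of either sign.
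\end{proof}

\subsection{Crossings of rank one}
Suppose now that $m=2$, and write
\[\xi=(x,y),\qquad a=F_{xx},\qquad b=F_{xy},\qquad c=F_{yy}.\]
The symbol $\nabla$ refers to all the variables $(x,y,\mu)$. Lemma~\ref{thm:index} allows $\Gamma$ to have rank one; the next result excludes this under a structural hypothesis.

\begin{prop}\label{thm:rankone}
Assume that $\Gamma=\mathrm{diag}(1,0)$ and that, near $O$,
\begin{equation}\label{eq:structure}
|\partial_y(Xc)|\le C\big(|b|+|c|+|\nabla c|\big).
\end{equation}
Then $F$ does not have injective gradient at $O$.
\end{prop}
\begin{proof}
Suppose that it does. In Lemma~\ref{thm:index} we must have $k=1$, so that
\begin{equation}\label{eq:det}
ac\le b^2\quad\text{near }O.
\end{equation}
Since $Xa(O)=1$, the set $\Sigma=\{a=0\}$ is, near $O$, a hypersurface transversal to $X$. Set $b_1=Xb$, $c_1=Xc$ and $c_2=X^2c$; the functions $b,b_1,c_1$ vanish at $O$. In what follows we shrink the neighborhood of $O$ finitely many times, and $C$ denotes constants that are uniform on it.

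\smallskip
\emph{Step 1: the sign of $b$ on $\Sigma$.} Let $\bar a(P,\varepsilon)$ and $\bar b(P,\varepsilon)$ be the means of $a$ and $b$ over the segment from $P$ to $P+\varepsilon\partial_x$. The increments of $F_x$ and $F_y$ along this segment are $\varepsilon\bar a$ and $\varepsilon\bar b$. By injectivity, $\bar a$ and $\bar b$ have no common zero with $\varepsilon>0$. The derivative of $\bar a$ at $(O,0)$ in the direction $(X(O),0)$ equals $1$. Hence, near $(O,0)$, the set $\{\bar a=0\}$ is a graph over $\mathcal B\times\left]-\varepsilon_0,\varepsilon_0\right[$, where $\mathcal B$ is a ball in a hyperplane transversal to $X(O)$. The part of this graph with $\varepsilon>0$ is connected, so $\bar b$ has a fixed sign on it. Letting $\varepsilon\to0$, and replacing $y$ by $-y$ if necessary, we get
\[b\ge0\quad\text{on }\Sigma.\]

\smallskip
\emph{Step 2: a control function.} Let $\Phi^\tau$ be the flow of $X$. For $P\in\Sigma$ and $|\tau|\le\tau_0$ we have $a(\Phi^\tau P)=\tau\tilde a$ with $\tilde a\ge\frac12$. Thus \eqref{eq:det} gives $\tau\,c(\Phi^\tau P)\le2\,b(\Phi^\tau P)^2$. By Taylor's formula, at every point of $\Sigma$,
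\begin{equation}\label{eq:taylor}
\tau c+\tau^2c_1+\tfrac12\tau^3c_2\le C\big(b^2+\tau^2b_1^2+\tau^4\big),\qquad|\tau|\le\tau_0.
\end{equation}
Add the inequalities for $\tau$ and $-\tau$, divide by $\tau^2$, and take $\tau^2=b$ (or let $\tau\to0$ if $b=0$). This gives $c_1\le C_1(b+b_1^2)$ on $\Sigma$, for some $C_1>0$. Therefore the smooth function
\[E=(2C_1+1)(b+b_1^2)-c_1\]
satisfies
\begin{equation}\label{eq:E}
E(O)=0,\qquad E\ge b+b_1^2+|c_1|\ge0\quad\text{on }\Sigma.
\end{equation}

Let $P\in\Sigma$ and $r>0$ satisfy $\sqrt{E(P)}\le r\le\tau_0$. By \eqref{eq:taylor} and \eqref{eq:E}, the odd polynomial $\tau c+\frac12\tau^3c_2$ is at most $Cr^4$ for $|\tau|\le r$. Being odd, it obeys the same bound in absolute value. Taking $\tau=r$ and $\tau=r/2$ we obtain $|c(P)|\le Cr^3$ and $|c_2(P)|\le Cr$. Another use of Taylor's formula yields
\begin{equation}\label{eq:orbit}
|b(\Phi^\tau P)|\le Cr^2,\qquad|c(\Phi^\tau P)|\le Cr^3,\qquad\text{for }|\tau|\le r.
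\end{equation}

\smallskip
\emph{Step 3: estimates for the derivatives.} The square root of a nonnegative $C^2$ function is locally Lipschitz (Glaeser's inequality, \cite{Glaeser}); we apply this to $E\vert_\Sigma$. Let $P\in\Sigma$ and let $r>\sqrt{E(P)}$ be small. Every point of the ambient ball of radius $r$ around $P$ has the form $\Phi^\tau P'$, with $P'\in\Sigma$ and $|P'-P|+|\tau|\le Cr$. In particular $\sqrt{E(P')}\le Cr$. Applying \eqref{eq:orbit} at $P'$, with $Cr$ in place of $r$, we see that $|b|\le Cr^2$ and $|c|\le Cr^3$ on the whole ball.

The same bounds then hold for the Taylor polynomials at $P$ of $b$ and $c$, of degree $1$ and $2$ respectively. Rescale to the unit ball, use the equivalence of norms on polynomials of bounded degree, and let $r\downarrow\sqrt{E(P)}$. We conclude that
\begin{equation}\label{eq:der}
|b|+|c|+|\nabla c|\le CE,\qquad|\nabla b|+|\nabla^2c|\le C\sqrt E\qquad\text{on }\Sigma.
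\end{equation}

\smallskip
\emph{Step 4: propagation.} Observe that $a_y=b_x$ and $b_y=c_x$. By \eqref{eq:der} and \eqref{eq:structure}, at the points of $\Sigma$ we have
\[b_y=O(E),\qquad\partial_yb_1=X(c_x)+[\partial_y,X]\,b=O(\sqrt E),\qquad\partial_yc_1=O(E).\]
Since $b_1=O(\sqrt E)$, this gives $\partial_yE=O(E)$. Moreover $XE=O(|b_1|+|c_2|)=O(\sqrt E)$ and $a_y=O(\sqrt E)$. The vector field
\[Y=\partial_y-\frac{a_y}{Xa}\,X\]
is tangent to $\Sigma$, and these estimates show that $|YE|\le CE$ on $\Sigma$. By Gronwall's lemma, $E$ vanishes along the $Y$-orbit of $O$. Then $a_y=0$ along this orbit, which is therefore a segment parallel to the $y$-axis. On it $b=c=0$ by \eqref{eq:der}, so that $(F_x,F_y)$ is constant. This contradicts injectivity.
\end{proof}

\subsection{Two injective models}
Here $\mu=(\tau,s)$ with $\tau\in\R$, and $O$ is the origin. The second model is a quantitative form of the monotonicity of convex--concave functions (\cite{Rock}). It is built on $(x^2-y^2)(x^4+y^4)$, a known example of a polynomial whose Hessian is indefinite off the origin.

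\begin{lem}\label{thm:models}
Assume that $F(\xi,0,s)=f(\xi,s)+f_0(s)$, and that one of the following holds:
\begin{itemize}
\item[(I)] $m=1$, $A$ is even in $(\xi,s)$, and for some $\epsilon\in\{\pm1\}$ we have $\epsilon A(0,\tau,0)\ge0$ for all small $\tau$ and $f=\epsilon(\xi^4+\xi^2|s|^2)$;
\item[(II)] $\xi=(x,y)\in\R^j\times\R^j$, $A_\tau(O)=\Gamma_0:=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, and
\[f=\big(|x|^2-|y|^2\big)\big(|x|^4+|y|^4+|s|^4\big).\]
\end{itemize}
Then $F$ has injective gradient at $O$.
\end{lem}
\begin{proof}
In case (I), for each $\tau$ the function $\epsilon A$ is critical at $(\xi,s)=0$. Its Hessian in $(\xi,s)$ is positive definite at $O$, hence near $O$. Thus, for some $\kappa>0$,
\begin{equation}\label{eq:lips}
\epsilon A(\xi,\tau,s)\ge\epsilon A(0,\tau,0)+\kappa(\xi^2+|s|^2),
\end{equation}
and $F_\xi$ is strictly monotone in $\xi$.

In case (II), the eigenvalues of $f_{xx}$ are among
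\[30|x|^4-12|x|^2|y|^2+2|y|^4+2|s|^4,\qquad6|x|^4-4|x|^2|y|^2+2|y|^4+2|s|^4.\]
Both are positive definite forms in $(|x|^2,|y|^2,|s|^2)$. Hence $f_{xx}\ge\kappa|(\xi,s)|^4$ for some $\kappa>0$, and by symmetry $f_{yy}\le-\kappa|(\xi,s)|^4$.

Take two distinct points near $O$ with the same $(\tau,s)$. Let $\bar A$, $\bar f$ and $\nu>0$ be the means of $A$, $f_{\xi\xi}$ and $|(\xi,s)|^4$ over the segment joining them. Then $\|\bar f\|\le C\nu$ and $\bar A=\bar f+\tau\Gamma_0+o(1)\tau$, where $o(1)\to0$ as the points approach $O$. For $\zeta=(\zeta_1,\zeta_2)\in\R^j\times\R^j$ the off-diagonal blocks cancel in
\[\big\langle(\bar f+\tau\Gamma_0)\zeta,(\zeta_1,-\zeta_2)\big\rangle=\bar f_{xx}(\zeta_1,\zeta_1)-\bar f_{yy}(\zeta_2,\zeta_2)\ge\kappa\nu|\zeta|^2.\]
Therefore
\[|(\bar f+\tau\Gamma_0)\zeta|\ge\max\{\kappa\nu,\,|\tau|-C\nu\}\,|\zeta|\ge\kappa'(\nu+|\tau|)\,|\zeta|,\]
with $\kappa'>0$ independent of the two points. It follows that $\bar A$ is invertible, so that $F_\xi$ takes different values at them.
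\end{proof}

\section{On the generating function of the exponential map}

We now fix the terminology for conjugate points, and we put the exponential map in the form studied in Section~\ref{sec:grad}.

\subsection{Invariants of a conjugate point}
Let $\gamma:[0,t_1]\to M$ be a geodesic, $p=\gamma(0)$ and $n=\dim M$. As in \cite{PPT}, let $\mathbb J$ be the space of Jacobi fields vanishing at $0$, and let $\mathbb J[t]$ be the space of their values at $t$. For a conjugate instant $t_0\in\left]0,t_1\right[$ we set
\[K=\mathbb J[t_0]^\perp,\qquad m=\dim K,\qquad\sgn(t_0)=n_+(g\vert_K)-n_-(g\vert_K).\]
The integers $m$ and $\sgn(t_0)$ are the \emph{multiplicity} and the \emph{signature}, and $t_0$ is \emph{nondegenerate} if $g\vert_K$ is. Along a causal Lorentzian geodesic $g\vert_K$ is positive definite (\cite[proof of Corollary~5.6]{PPT}).

Let $\delta(t)$ be the determinant, in a parallel frame, of the values at $t$ of a basis of $\mathbb J$. Up to a non vanishing factor, it is the Jacobian of $\exp_p$ at $t\dot\gamma(0)$. We say that $\delta$ \emph{changes sign at $t_0$} if it takes both signs in every neighborhood of $t_0$. Two geodesics have \emph{the same Jacobi equation} if their Jacobi equations coincide in suitable parallel orthonormal frames; all the above notions depend only on this equation.

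\subsection{Reduction to a family of gradient maps}\label{sub:gen}
Let $H$ be a possibly time dependent Hamiltonian on a cotangent bundle $T^*N$, and let $L_t$ be a family of Lagrangian submanifolds transported by its flow. Suppose that the projection $\pi:L_{t_0}\to N$ has corank $m$ at $\lambda_0$. Choose coordinates $(q,s)$ on $N$, with $q\in\R^m$, such that $\dd q^1,\dots,\dd q^m$ is a basis of the annihilator of the image of $\dd\pi$ at $\lambda_0$; any basis can be used. Let $(\xi,\sigma)$ be the conjugate momenta.

A vector of $T_{\lambda_0}L_{t_0}$ on which $\dd s$ vanishes is vertical. Since $L_{t_0}$ is Lagrangian, it is then a combination of the $\dd q^i$, and it is determined by $\dd\xi$. Thus $(\xi,s)$ are coordinates on $L_t$ near $\lambda_0$, and there is a smooth function $F(\xi,t,s)$ such that
\[L_t=\{q=F_\xi,\ \sigma=-F_s\}.\]
Let $O$ be the point corresponding to $(t_0,\lambda_0)$. By the choice of $q$, both $A=F_{\xi\xi}$ and $F_{\xi s}$ vanish at $O$. The projections $\pi\vert_{L_t}$ read $(\xi,s)\mapsto(F_\xi,s)$, with Jacobian $\det A$. The Hamiltonian flow is generated by
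\[X=\partial_t-H_q\cdot\partial_\xi+H_\sigma\cdot\partial_s.\]

\begin{lem}\label{thm:transport}
Let $H''$ be the Hessian of $H$ along the fibers, and set $\theta_i=\dd q^i-\sum_\alpha F_{\xi_is^\alpha}\,\dd s^\alpha$. Then there are smooth functions $\alpha_{ik},\beta_{jk}$ such that
\begin{equation}\label{eq:transport}
XA_{ij}=H''(\theta_i,\theta_j)+\sum_k\big(\alpha_{ik}A_{kj}+\beta_{jk}A_{ki}\big).
\end{equation}
In particular, $\Gamma_{ij}=H''(\dd q^i,\dd q^j)$.
\end{lem}
\begin{proof}
Write $e_{i\alpha}=F_{\xi_is^\alpha}$, and sum over repeated indices. Differentiating Hamilton's equation $X(F_{\xi_i})=H_{\xi_i}$ with respect to $\xi_j$ gives
\[XA_{ij}=\partial_j(H_{\xi_i})+\partial_j(H_{q^k})\,A_{ki}-\partial_j(H_{\sigma_\alpha})\,e_{i\alpha}.\]
Here, for a function $u$ on $T^*N$ restricted to $L_t$, one has $\partial_ju=u_{\xi_j}+u_{q^k}A_{kj}-u_{\sigma_\beta}e_{j\beta}$. Expand the first and the last term. The summands not containing a factor $A_{kj}$ or $A_{ki}$ are
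\[H_{\xi_i\xi_j}-H_{\xi_i\sigma_\beta}e_{j\beta}-H_{\sigma_\alpha\xi_j}e_{i\alpha}+H_{\sigma_\alpha\sigma_\beta}e_{i\alpha}e_{j\beta}=H''(\theta_i,\theta_j).\qedhere\]
\end{proof}

\section{The geometrical injectivity problem}

\subsection{Obstructions to injectivity}
The necessary conditions hold for geodesics of any causal character.

\begin{teo}\label{thm:obstruction}
Let $\gamma(t_0)$ be a hidden conjugate point of multiplicity $m$ in a semi-Riemannian manifold. Then:
\begin{enumerate}
\item $\delta$ does not change sign at $t_0$;
\item $n_\pm(g\vert_K)\le m/2$;
\item if $m\le2$, or if $g$ is Lorentzian, then $\sgn(t_0)=0$.
\end{enumerate}
\end{teo}
\begin{proof}
Apply Subsection~\ref{sub:gen} to $H(\lambda)=\frac12g^{-1}(\lambda,\lambda)$ on $T^*M$, with $L_0$ a small neighborhood of $g\dot\gamma(0)$ in $T_p^*M$. The time $t$ flow followed by $\pi$ maps $\lambda\in L_0$ to $\exp_p(t\,g^{-1}\lambda)$. Since the point is hidden, $F$ has injective gradient at $O$. The covectors $\dd q^i$ form a basis of $gK$, so that $\Gamma$ is the matrix of $g\vert_K$. Along the $X$-orbit of $O$, $\det A$ is a non vanishing multiple of $\delta$. Hence (1) and (2) follow from Lemma~\ref{thm:index}.

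If $g$ is Lorentzian, intersecting $K$ with a spacelike hyperplane shows that $n_+(g\vert_K)\ge m-1$; by (2), this forces $m\le2$. If $m\le2$ and $\sgn(t_0)\ne0$, the only possibility left by (2) is that $m=2$ and $g\vert_K$ has rank one. Replacing $g$ by $-g$ if necessary, and choosing the basis, we may assume that $\Gamma=\mathrm{diag}(1,0)$. By \eqref{eq:transport},
\[Xc=g^{-1}(\theta_2,\theta_2)+\alpha b+\beta c\]
with $\alpha,\beta$ smooth. Because $H''=g^{-1}$ does not depend on the momenta, the first summand is a smooth function of $(F_x,F_y,s,F_{ys})$ alone. The $y$-derivatives of these arguments are $(b,c,0,c_s)$, and $b_y=c_x$. Thus \eqref{eq:structure} holds, and Proposition~\ref{thm:rankone} gives a contradiction.
\end{proof}

\subsection{Construction of hidden conjugate points}\label{sub:constr}
Let $G$ be a nondegenerate symmetric form on $\R^d$, and let $\eta=\dd z^2+G$ be the flat metric on $\R\times\R^d\ni(z,w)$. Let $R(z)$, $z\in\R$, be a smooth curve of $G$-symmetric endomorphisms, and set
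\[\Omega_0=1+G(R(z)w,w).\]
As in \cite{Helfer,MPT}, we work with conformally flat metrics $\Omega\eta$. If $\Omega=\Omega_0+O(|w|^3)$, then the $z$-axis is a unit speed geodesic, the coordinate frame is parallel along it, and its normal Jacobi equation is
\begin{equation}\label{eq:MS}
w''=R(z)w.
\end{equation}
The unit spacelike geodesics near the axis, parameterized by $z$, are the projections of the orbits of the Hamiltonian
\[h(z,w,\omega)=-\sqrt{\Omega(z,w)-G^{-1}(\omega,\omega)}\]
on $T^*\R^d$. The origin is an equilibrium of $h$, at which $h''=G^{-1}$.

Denote by $L_z^\Omega$ the germ at the origin obtained by transporting the fiber $\{w=0\}$ from time $0$ to time $z$. Its tangent space depends only on $R$. The pair formed by $z$ and the initial momentum gives local coordinates on $T_0\R^{1+d}$ near $z_0\partial_z$, for any $z_0>0$. Hence a conjugate point $(z_0,0)$ is hidden precisely when the generating function of the family $L_z^\Omega$ has injective gradient.

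The next lemma uses a familiar device of geometrical optics: the eikonal equation is read as the definition of the refractive index.

\begin{lem}\label{thm:front}
Let $z_0>0$, and let $\widetilde L$ be a Lagrangian germ at the origin with the same tangent space as $L_{z_0}^{\Omega_0}$. Then there is a function $\Omega=\Omega_0+O(|w|^3)$ near the axis, equal to $\Omega_0$ for $z$ outside a compact subinterval of $\left]0,z_0\right[$, such that $L_{z_0}^\Omega=\widetilde L$.
\end{lem}
\begin{proof}
Transport $\widetilde L$ from time $z_0$ by the flow associated to $\Omega_0$. We get germs $\widetilde L_z$ tangent to $L_z^{\Omega_0}$ for all $z$. Choose $[z',z'']\subset\left]0,z_0\right[$ containing no conjugate instants. On this interval $L_z^{\Omega_0}$ and $\widetilde L_z$ are the graphs of $S_w$ and $\widetilde S_w$, where $S$ and $\widetilde S$ solve the eikonal equation $\eta^{-1}(\dd S,\dd S)=\Omega_0$ and equal $z$ on the axis. We have $S_w=O(|w|)$ and, by tangency, $\widetilde S-S=O(|w|^3)$.

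Let $\chi(z)$ be $0$ near $z'$ and $1$ near $z''$. For $z\in[z',z'']$ set
\[\widehat S=S+\chi\cdot(\widetilde S-S),\qquad\Omega=\eta^{-1}(\dd\widehat S,\dd\widehat S),\]
and set $\Omega=\Omega_0$ for all other $z$. Since $\widehat S_z-S_z=O(|w|^3)$ and $\widehat S_w-S_w=O(|w|^2)$, we get $\Omega-\Omega_0=O(|w|^3)$. By the Hamilton--Jacobi equation, the graphs of $\widehat S_w$ are transported by the flow associated to $\Omega$. Thus $L_z^\Omega=\widetilde L_z$ for $z\ge z''$.
\end{proof}

\begin{lem}\label{thm:complete}
If $\Omega$ is positive on $\R^{1+d}$ and equals $1$ outside a compact set, then $\Omega\eta$ is geodesically complete.
\end{lem}
\begin{proof}
Reparameterize a geodesic $\gamma(t)$ by $\dd\tau=\dd t/\Omega$. It then satisfies $\gamma_{\tau\tau}=\frac e2\,\mathrm{grad}_\eta\Omega$, where $e$ is the constant $\Omega\,\eta(\gamma_t,\gamma_t)$. The right hand side is bounded, so $\tau$ ranges over $\R$. So does $t$, because $\inf\Omega>0$.
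\end{proof}

\begin{prop}\label{thm:realize}
Let $z_0>0$ be a conjugate instant of \eqref{eq:MS}, and let $\mathcal I$ be a compact interval containing $[0,z_0]$ in its interior. Assume that either:
\begin{itemize}
\item[(I)] $z_0$ has multiplicity $1$, and $\delta$ does not change sign at $z_0$; or
\item[(II)] $z_0$ is nondegenerate and has signature zero.
\end{itemize}
Then there is a complete metric $\Omega\eta$ on $\R^{1+d}$, equal to $\eta$ outside a compact set, for which $\mathcal I\ni z\mapsto(z,0)$ is a geodesic with normal Jacobi equation \eqref{eq:MS}, and $(z_0,0)$ is a hidden conjugate point of the origin.
\end{prop}
\begin{proof}
Apply Subsection~\ref{sub:gen} to $h$, with linear coordinates $w=(q,s)$. The tangent space of $L_{z_0}^{\Omega_0}$ is generated by a quadratic form $f_0(s)$. Let $\widetilde L$ be generated by $f_0(s)+f(\xi,s)$, where $f$ is the polynomial in the corresponding case of Lemma~\ref{thm:models}, and take $\Omega$ as in Lemma~\ref{thm:front}. Let $F(\xi,\tau,s)$ generate $L^\Omega_{z_0+\tau}$, with $F(\xi,0,s)=f_0+f$.

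In case (I), $A(0,\tau,0)$ is a non vanishing multiple of $\delta(z_0+\tau)$, and it depends only on $R$. Hence we can choose $\epsilon$ with $\epsilon A(0,\tau,0)\ge0$. For $z$ near $z_0$ we have $\Omega=\Omega_0$, so $h$ is even in $(w,\omega)$. Since $\widetilde L$ is symmetric about the origin, so are the nearby $L_z^\Omega$, and $A$ is even in $(\xi,s)$.

In case (II), we have $X=\partial_\tau$ at $O$, and Lemma~\ref{thm:transport} gives $A_\tau(O)=\big(G^{-1}(\dd q^i,\dd q^j)\big)$. This is the matrix of $g\vert_K$, which is nondegenerate with signature zero. We can therefore choose the $q^i$ so that it equals $\Gamma_0$.

In both cases Lemma~\ref{thm:models} shows that the conjugate point is hidden. Finally, keeping $\Omega$ unchanged near $\mathcal I\times\{0\}$, extend it to a positive function equal to $1$ outside a compact set, and apply Lemma~\ref{thm:complete}.
\end{proof}

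\subsection{The Lorentzian criterion}
We can now put the two halves together.

\begin{teo}\label{thm:main}
Let $\gamma(t_0)$ be a conjugate point along a geodesic in an $n$-dimensional Lorentzian manifold. The following are equivalent:
\begin{itemize}
\item[(a)] $\sgn(t_0)\ne0$, or $\delta$ changes sign at $t_0$;
\item[(b)] for every Lorentzian geodesic $\tilde\gamma$ with the same Jacobi equation as $\gamma$, the map $\exp_{\tilde\gamma(0)}$ is non injective on every neighborhood of $t_0\dot{\tilde\gamma}(0)$.
\end{itemize}
If \textup{(a)} fails, then \textup{(b)} fails for a complete, globally hyperbolic, conformally flat metric on $\R^n$ that equals the Minkowski metric outside a compact set.
\end{teo}
\begin{proof}
By Theorem~\ref{thm:obstruction}, (a) implies (b). Assume that (a) fails. Then $g\vert_K$ is not positive definite, so $\gamma$ is spacelike, and we may take it of unit speed. Its Jacobi equation is the sum of a trivial tangential equation and a system \eqref{eq:MS} with $G$ Lorentzian. A non zero subspace of Minkowski space with signature zero is a null line or a timelike plane. In the first case hypothesis (I) of Proposition~\ref{thm:realize} holds, and in the second case (II) holds. The resulting metric is globally hyperbolic, being conformal to the Minkowski metric.
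\end{proof}

\begin{example}\label{ex:B}
Let $\phi$ be a smooth function with $\phi(1)=0$. Choose smooth functions $\alpha,\beta$ on $\R$ such that $\alpha=0$ near $0$, $\alpha=1$ for $z\ge\frac12$, $\beta=0$ for $z\le\frac12$, and $\beta=z^2+\phi(z)$ near $1$. Set
\[B(z)=\begin{pmatrix}\alpha(z)&z\\z&\beta(z)\end{pmatrix}.\]
Since $\det B'=-1$, the metric $\dd z^2+B'(z)^{-1}$ on $\R\times\R^2$ is Lorentzian. By conservation of momentum, the normal Jacobi fields along the $z$-axis that vanish at $z_*$ are
\begin{equation}\label{eq:B}
z\longmapsto\big(B(z)-B(z_*)\big)\zeta,\qquad\zeta\in\R^2.
\end{equation}
Take $z_*=0$. Near $z=1$ we have $\det B=\phi$, so $\delta$ is a non vanishing multiple of $\phi$. The instant $1$ is conjugate with multiplicity one, and $K$ is spanned by a vector whose $g$-square is $\phi'(1)$. If $1$ is an isolated zero of $\phi$, its contribution to the Maslov index is the jump of $n_+(B)$.

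For $\phi=(z-1)^2$, or for $\phi=0$, we are in case (I) of Proposition~\ref{thm:realize}. So hidden points exist in dimension $3$, and they can fill a segment.

For $\phi=-(z-1)^3$ the signature is $0$ and the contribution to the Maslov index is $-1$. Add to this system one spacelike direction with equation $w''=-\pi^2w$. We obtain a Jacobi equation in dimension $4$ for which the instant $1$ has multiplicity $2$ and signature $1$. Its contribution to the Maslov index is $0$, and $\delta$ does not change sign there. The criteria of \cite{PPT,GPP} give no information on this point. By Theorem~\ref{thm:main}, it is not hidden for any metric.
\end{example}

\section{Conjugate points and global uniqueness of geodesics}

In this section we show that conjugate points can be hidden on a global scale. Call $(M,g)$ \emph{uniquely geodesic} if for all $p,q\in M$ there is exactly one geodesic $[0,1]\to M$ from $p$ to $q$. The property is preserved by taking products with flat vector spaces. The uniqueness proofs rest on convexity in one null coordinate and concavity in the other. The potential used in \cite{MPW} has this property, and it is compared there with the zero solution; here we compare two arbitrary solutions.

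\subsection{A globally hyperbolic example}

\begin{lem}\label{thm:V}
There are an open square $Q\subset\R^2$ centered at the origin and a positive real-analytic function $V(x,y)$ on $\overline Q$ such that:
\begin{enumerate}
\item $V_{xx}<0$ off the origin, and $VV_{yy}>2V_y^2$ everywhere;
\item $xV_y<0$ on the vertical sides of $Q$, and $yV_x<0$ on the horizontal sides;
\item at the origin, $V=1$, $\dd V=0$, $V_{xx}=0$ and $V_{xy}>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $r^2=x^2+y^2$, $\rho=1+r^2$, $W=x^2/\rho$, $T=xy\,\rho^{-1/12}$ and
\[\Pi=y^2-x^2-3xy+W+4T.\]
A direct computation gives
\[W_{xx}=\frac{2(1+y^2)(1+y^2-3x^2)}{\rho^3}\le\frac2\rho,\qquad W_{yy}\ge-\frac{2x^2}{\rho^2}\ge-\frac12,\]
\[T_{xx}=-\frac{xy}{6\rho^{13/12}}\Big(3-\frac{13x^2}{6\rho}\Big).\]
Thus $|4T_{xx}|\le r^2/\rho$, and by symmetry $|4T_{yy}|\le r^2/\rho$. It follows that $\Pi_{xx}\le-r^2/\rho$ and $\Pi_{yy}\ge\frac12$.

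At the origin, $\Pi=y^2+xy+O(r^4)$. At infinity, $(\Pi_x,\Pi_y)=(-2x-3y,\,2y-3x)+o(r)$. Hence $\Pi$ satisfies (2) on every sufficiently large square $Q$. Fix such a square, and take $V=1+\varepsilon\Pi$ with $\varepsilon>0$ small.
\end{proof}

\begin{teo}\label{thm:unique}
For every $n\ge3$ there is a real-analytic globally hyperbolic spacetime, diffeomorphic to $\R^n$, which is uniquely geodesic and has conjugate points.
\end{teo}
\begin{proof}
Taking products with Euclidean spaces, we may assume $n=3$. On $Q\times\R$ consider
\[g=2\,\dd x\,\dd y+V(x,y)^{-1}\dd z^2.\]
The base $(Q,2\,\dd x\,\dd y)$ is a causal diamond of the Minkowski plane. A warped product with globally hyperbolic base and complete Riemannian fiber is globally hyperbolic (\cite[Section~3.6]{BEE}). The geodesic equations are
\begin{equation}\label{eq:geo}
\dot z=\nu V,\qquad\ddot x=-\tfrac12\nu^2V_y,\qquad\ddot y=-\tfrac12\nu^2V_x,
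\end{equation}
with $\nu$ constant. By Lemma~\ref{thm:V}(3), the $z$-axis is a geodesic, and $\sin\big(z\sqrt{V_{xy}(0)/2}\big)\,\partial_x$ is a Jacobi field along it. So there are conjugate points.

Fix two endpoints, and let $Z$ be the difference of their $z$-coordinates. If $Z=0$, then $\nu=0$ and the only solution is a straight segment. Assume $Z\ne0$. We must solve the last two equations in \eqref{eq:geo}, with given endpoints and with
\[\nu=Z/I,\qquad I=I(x,y)=\int_0^1V\big(x(t),y(t)\big)\,\dd t.\]

\emph{Existence.} Extend $V$, $V_x$ and $V_y$ to $\R^2$ by composing each of them with the nearest point projection onto $\overline Q$. The right hand sides become bounded and continuous in $(x,y)\in C^0([0,1],\R^2)$, so Schauder's theorem gives a solution. Write $Q=\left]-N,N\right[^2$. If $\max x\ge N$, the maximum is attained at an interior instant. There $\ddot x>0$ by Lemma~\ref{thm:V}(2), which is impossible. The other three sides are treated in the same way. Hence the solution stays in $Q$.

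\emph{Uniqueness.} The solutions are the critical points of
\[\mathcal F(x,y)=\int_0^1\dot x\dot y\,\dd t+\frac{Z^2}{2I(x,y)}\]
on the convex set of paths in $Q$ with the given endpoints. Let $(x,y)$ and $(x+u,y+v)$ be two of them. The function
\[\psi(\theta)=\dd\mathcal F(x+\theta u,y+\theta v)\big[(u,-v)\big]\]
vanishes at $\theta=0$ and at $\theta=1$. The mixed terms cancel in its derivative, and we get
\begin{align*}
\frac{2I^2}{Z^2}\,\psi'(\theta)&=-\int V_{xx}u^2+\frac2I\Big(\int V_xu\Big)^2+\int V_{yy}v^2-\frac2I\Big(\int V_yv\Big)^2\\
&\ge\int\Big[-V_{xx}u^2+\Big(V_{yy}-\frac{2V_y^2}V\Big)v^2\Big],
\end{align*}
by the Cauchy--Schwarz inequality. Here $I$, $V$ and its derivatives are evaluated along $(x+\theta u,y+\theta v)$. By Lemma~\ref{thm:V}(1) the last integrand is nonnegative, so it vanishes for all $t$ and $\theta$. This gives $v=0$, and also $u=0$, because $V_{xx}$ vanishes only at one point.
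\end{proof}

\begin{cor}
The Morse--Littauer theorem holds for all metrics of index $k$ in dimension $n$ if and only if $k\in\{0,n\}$ or $n\le2$.
\end{cor}
\begin{proof}
In the cases listed $g\vert_K$ is definite, and Theorem~\ref{thm:obstruction}(2) applies; on a Lorentzian surface, note that $\gamma$ is causal for $g$ or for $-g$. In all other cases, take the product of the three dimensional example above, or of its opposite, with a flat space.
\end{proof}

\subsection{Complete examples}
With two negative and two positive directions, completeness can be achieved as well.

\begin{prop}\label{thm:neutral}
For $2\le k\le n-2$, there is a complete real-analytic metric of index $k$ on $\R^n$ which is uniquely geodesic and has conjugate points.
\end{prop}
\begin{proof}
It suffices to treat $n=4$. Let $\psi'(x)=x-\arctan x$, with $\psi(0)=0$, and set
\[g=2\,\dd u\,\dd v+2\,\dd x\,\dd y-2U\,\dd u^2,\qquad U=xy-\psi(x)+\psi(y).\]
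Along a geodesic, $\nu=\dot u$ and $\dot v-2\nu U$ are constant, and
\begin{equation}\label{eq:pp}
\ddot x+\nu^2x=-\nu^2\psi'(y),\qquad\ddot y+\nu^2y=\nu^2\psi'(x).
\end{equation}
The system is globally Lipschitz, so $g$ is complete. Since $\psi''(0)=0$, the field $\sin u\,\partial_x$ is a Jacobi field along the $u$-axis.

Two endpoints determine $\nu$, and they determine $v$ once $(x,y)$ is known. The case $\nu=0$ is trivial, so let $\nu\ne0$. With $\zeta=x+iy$, the system \eqref{eq:pp} reads
\[\ddot\zeta+\nu^2(1-i)\zeta=\nu^2(\arctan y-i\arctan x).\]
The operator on the left is invertible under Dirichlet conditions, as $\nu^2(1-i)$ is not real. The right hand side is bounded, so Schauder's theorem gives a solution with the prescribed endpoints.

Given two solutions, multiply the difference of their first equations by $y_1-y_2$ and that of their second equations by $x_1-x_2$. Subtracting and integrating, we get
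\[\int_0^1\big(\psi'(x_1)-\psi'(x_2)\big)(x_1-x_2)+\big(\psi'(y_1)-\psi'(y_2)\big)(y_1-y_2)\,\dd t=0.\]
Since $\psi'$ is strictly increasing, the two solutions coincide.
\end{proof}

In Lorentzian signature we obtain completeness together with global uniqueness from one point. Let $g_1=\Omega_1\eta$ be the metric on $\R^n$, $n\ge3$, constructed in Proposition~\ref{thm:realize} from the system of Example~\ref{ex:B} with $\phi=(z-1)^2$, to which $n-3$ flat spacelike directions are added. Set $v_0=\partial_z\in T_0\R^n$ and $q_0=(1,0)$. By \eqref{eq:lips}, up to sign,
\begin{equation}\label{eq:min}
\text{the Jacobian of $\exp_0^{g_1}$ has a nondegenerate local minimum, equal to $0$, at $v_0$.}
\end{equation}

\begin{prop}\label{thm:pole}
For every $n\ge3$ there is a complete globally hyperbolic metric on $\R^n$, equal to the Minkowski metric outside a ball, such that $\exp_0:T_0\R^n\to\R^n$ is a homeomorphism with exactly one critical point.
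\end{prop}
\begin{proof}
The map $\exp_0^{g_1}$ sends a neighborhood of $v_0$ homeomorphically onto a neighborhood of $q_0$, and $v_0$ is its only critical point there. Define $S$ near $q_0$ by $S(\exp^{g_1}_0v)=\eta(v,v)^{1/2}$. Off $q_0$ this function is smooth, and by the Gauss lemma $\dd S$ is the momentum of the unit speed geodesic coming from the origin. This momentum extends continuously to $q_0$, with value $\dd z$. Thus $S$ is of class $C^1$, the graph of $\dd S$ is a smooth Lagrangian submanifold, and $\eta^{-1}(\dd S,\dd S)=\Omega_1$.

On $\mathcal S=\{x:\eta(x,x)>0\}$ consider $r(x)=\eta(x,x)^{1/2}$, which has the same $1$-jet as $S$ at $q_0$. Let $\chi$ be supported in the ball of radius $\varepsilon$ around $q_0$, equal to $1$ near $q_0$, with $0\le\chi\le1$ and $|\dd\chi|\le C/\varepsilon$. Then $\widehat S=r+\chi\cdot(S-r)$ tends to $r$ in the $C^1$ norm as $\varepsilon\to0$. Set $\Omega=\eta^{-1}(\dd\widehat S,\dd\widehat S)$ in the ball, and $\Omega=1$ outside it. For small $\varepsilon$ this function is positive. It is smooth, because it equals $\Omega_1$ near $q_0$. The metric $g=\Omega\eta$ is globally hyperbolic, and it is complete by Lemma~\ref{thm:complete}.

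The graph $\Lambda$ of $\dd\widehat S$ is a smooth Lagrangian submanifold, closed in $T^*\mathcal S$, made of $g$-unit covectors. Hence it is invariant under the geodesic flow over $\mathcal S$. Along its orbits $\widehat S$ grows with unit speed, and outside the ball the orbits run along rays from the origin. Therefore each orbit, followed backwards, reaches the origin. Conversely, each unit spacelike geodesic from the origin starts along a ray, and so it is an orbit in $\Lambda$ for all positive times.

It follows that on spacelike vectors $\exp_0$ is the composition of a diffeomorphism onto $\Lambda$ with the projection $\Lambda\to\mathcal S$. The projection is bijective, and it is singular only over $q_0$. Near every causal vector $\exp_0$ is the identity. So $\exp_0$ is a continuous bijection with one critical point, and it is a homeomorphism by invariance of domain.
\end{proof}

\section{Final remarks}

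\subsection{Stability of hidden points}
In the language of caustics, \eqref{eq:min} describes the birth of a caustic from a single point. Chekanov \cite{Chekanov} showed that this transition does not occur for Hamiltonians that are convex in the momenta. For Lorentzian metrics it occurs in a stable way.

\begin{prop}\label{thm:stable}
Every metric sufficiently close to $g_1$ in the compact-open $C^\infty$ topology has a hidden conjugate point.
\end{prop}
\begin{proof}
Let $D(g,p,v)$ be the Jacobian of $\exp_p^g$ at $v$, with the sign chosen as in \eqref{eq:min}. For $(g,p)$ near $(g_1,0)$, the function $D(g,p,\cdot)$ has a unique critical point in a fixed small ball around $v_0$. It is a strict minimum, and its value $\mu(g,p)$ is continuous in $(g,p)$ and smooth in $p$.

For small $z_*$, by \eqref{eq:B}, $D\big(g_1,(z_*,0),(1-z_*)v_0\big)$ is a non vanishing multiple of
\[\det\big(B(1)-B(z_*)\big)=1-(1-z_*)^2.\]
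This has a simple zero at $z_*=0$. Since $\partial_vD=0$ at $(g_1,0,v_0)$, the function $z_*\mapsto\mu(g_1,(z_*,0))$ also has a simple zero there. Hence, for every $g$ near $g_1$, there is a point $p$ near $0$ with $\mu(g,p)=0$.

Then $D(g,p,\cdot)$ is nonnegative on the ball and has exactly one zero. At this zero the corank of $\exp_p^g$ is one, so in suitable coordinates the map reads $(\xi,s)\mapsto(\varphi(\xi,s),s)$. The derivative $\varphi_\xi$ has a fixed sign except at one point, and the map is locally injective.
\end{proof}

\subsection{Focal points}
The proof of Theorem~\ref{thm:obstruction} uses only that $T_p^*M$ is a Lagrangian submanifold of $T^*M$. It applies without change to the conormal bundle of a submanifold $P$. Thus, in a Lorentzian manifold, the normal exponential map of $P$ is non injective near every $P$-focal point with non zero signature, whether or not the point is degenerate.

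\subsection{Convex neighborhoods}
In the physics literature a convex domain is often defined by existence and uniqueness of geodesics alone. Theorem~\ref{thm:unique} shows that this is strictly weaker than asking that the maps $\exp_p$ be diffeomorphisms. In that spacetime the world function $\frac12g(\exp_p^{-1}q,\exp_p^{-1}q)$ is defined for all $p$ and $q$, but it is not of class $C^2$. Indeed, its gradient in $q$ is the final velocity of the geodesic, so $C^2$ regularity would make $\exp_p^{-1}$ differentiable.

\subsection{Open questions}
Two questions are not answered here. We do not know whether a hidden conjugate point must have signature zero when the metric has higher index and the multiplicity is at least $3$; in that case we have proved only parts (1) and (2) of Theorem~\ref{thm:obstruction}. We also do not know whether a \emph{complete} uniquely geodesic Lorentzian manifold can have conjugate points.

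\end{document}
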